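\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ssp}{\Sigma{\rm Sp}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Comod}{{\rm Comod}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ex}{{\rm Ex}}
\newcommand{\Coex}{{\rm Coex}}
\newcommand{\Ho}{{\rm Ho}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Coinduced Moore spectra and discrete $G$-spectra]
{Coinduced Moore spectra and modules in discrete $G$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short proof of Torii's theorem that describes
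module objects in $k$-local discrete $G$-spectra as comodules,
for a profinite group $G$ of finite virtual cohomological dimension.
We lift a finite injective resolution of the integers to a resolution
of the sphere by coinduced Moore spectra, and deduce the theorem formally.
The proof uses no spectral sequences or Postnikov towers,
and it removes the hypothesis on the localization functor $L_k$.
We also recover Torii's embedding of the $K(n)$-local category.
\end{abstract}

\maketitle

\section{Introduction}

The work of Morava~\cite{Morava} and Devinatz-Hopkins~\cite{DH}
relates the $K(n)$-local category to the action of the extended
Morava stabilizer group $\GG_n$ on the Morava $E$-theory spectrum $E_n$.
Rognes~\cite{Rognes} interpreted this relation as a Galois extension,
and Davis~\cite{Davis} and Behrens-Davis~\cite{BD} expressed
the continuity of the action by means of discrete $G$-spectra.
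For a profinite Galois extension there are then two candidates
for the category of descent data.
One consists of modules with a semilinear discrete action of the group,
and the other consists of comodules over the descent comonad.
Torii~\cite{Torii} proved that they agree under suitable hypotheses.
Our aim is to prove his theorem in a simpler way.

Let $G$ be a profinite group and let $k$ be a spectrum.
We write $\Sp_k$ and $\Sp(G)_k$ for the quasi-categories
of $k$-local spectra and $k$-local discrete $G$-spectra.
The forgetful functor $U$ from discrete $G$-spectra to spectra
has the right adjoint $V=\Map_c(G,-)$.
Let $A\to B$ be a map of monoids in discrete symmetric $G$-spectra
such that the action on $A$ is trivial, and let $\Theta$ be
the comonad $UB\wedge_A(-)$ on $\Mod_{UB}(\Sp_k)$.
Extension of scalars gives two functors
\[ \Ex:\Mod_A(\Sp_k)\to\Mod_B(\Sp(G)_k),\qquad
   \Coex:\Mod_A(\Sp_k)\to\Comod_{(UB,\Theta)}(\Sp_k). \]
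The multiplication and the $G$-action of $B$ give a map
\[ \Psi_{UB}:B(UB,A,UB)\longrightarrow U\Map_c(G,UB) \]
out of the two-sided bar construction (see \S\ref{subsection:comparison}).

\begin{theorem}[Theorem~\ref{theorem:main}]\label{theorem:intro-main}
Suppose that $G$ has finite virtual cohomological dimension,
and let $k$ be any spectrum.
If $\Psi_{UB}$ is a $k$-local equivalence, then we have
an equivalence of quasi-categories
\[ \Mod_B(\Sp(G)_k)\simeq\Comod_{(UB,\Theta)}(\Sp_k) \]
which carries $\Ex$ to $\Coex$.
\end{theorem}

This is \cite[Thm.~1.2]{Torii}, where it is assumed in addition
that $L_k=L_ML_T$ with $M$ finite and $L_T$ smashing.
The substance of the theorem is that the forgetful functor
preserves the totalizations occurring in the Barr-Beck theorem.
In \cite[\S6.1]{Torii} this is shown by describing homotopy limits
of discrete $G$-spectra explicitly, applying Davis's cosimplicial
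model of homotopy fixed points, and analyzing three spectral sequences.
The result is then transported to the $k$-local category
by smashing with $M$, which is where the assumption on $L_k$ is needed.
We replace all of this by the following statement.

\begin{theorem}[Theorem~\ref{theorem:resolution}]\label{theorem:intro-resolution}
If $G$ has finite cohomological dimension, then the sphere spectrum
lies in the thick subcategory of $\Sp(G)$ generated by
the objects $VZ$ for Moore spectra $Z$.
\end{theorem}

The proof is brief.
The trivial module $\ZZ$ has a finite injective resolution
in discrete $G$-modules.
By adjunction, realizing a homomorphism by an equivariant map into $VZ$
is a non-equivariant problem, and it can always be solved for Moore spectra.
So the resolution lifts to $\Sp(G)$ one step at a time.
At the last step the homology is injective, hence the image of
an idempotent on the homology of some $VZ$.
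We realize this idempotent in the same way, and its telescope
splits off the last term by the Hurewicz theorem.
Since a finite resolution survives every localization,
no condition on $k$ arises.

In the language of Mathew~\cite[\S3]{Mathew},
Theorem~\ref{theorem:intro-resolution} implies that
the algebra $VS$ is descendable.
Statements of this kind are known, and what we contribute is the proof.
Clausen-Mathew~\cite[Thm.~4.26]{CM} characterize hypercomplete sheaves
on finite $G$-sets by a nilpotence condition, using Postnikov towers.
Convergence of Postnikov towers is also used in the study of smooth actions
in \cite[Appendix~A]{BMRSSWZ} and in the descendability
results of Khan~\cite{Khan}.
Heyer-Mann~\cite{HM} prove descendability of the algebra of
continuous functions in smooth representations over a ring
by passing to solid representations.
The closest statement is a stalkwise criterion of Aoki~\cite[\S6]{Aoki},
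which gives descendability in hypercomplete sheaves of spectra
when $G$ is second countable.
We use none of these results, and we need no comparison
between discrete $G$-spectra and sheaves.

The remaining ingredients are familiar.
The lifting is an Adams resolution, and the splitting of idempotents
by telescopes is as in B\"okstedt-Neeman~\cite{BN}.
The passage from nilpotence to comonadicity is the argument of
\cite[Prop.~3.22]{Mathew}, which has its origin in Bousfield~\cite{Bousfield}.
Our comparison of the two comonads and our treatment of
Galois extensions follow \cite[\S6.4 and \S7]{Torii}.

As an application we obtain the other theorem announced
in the introduction of \cite{Torii}, in the stronger form
established in the sequel \cite{Torii2}.
Let $F_n$ be the discrete model of $E_n$ from \cite{Davis,BD}.

\begin{theorem}[Theorem~\ref{theorem:Kn}]
The functor
$\Ex:\Sp_{K(n)}\to\Mod_{F_n}(\Sp(\GG_n)_{K(n)})$ is an equivalence.
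In particular, $\mathbb{L}\Ex$ is fully faithful
as a functor of $\Ho(\ssp)$-enriched homotopy categories.
\end{theorem}

The paper is arranged as follows.
In \S\ref{section:notation} we fix conventions and state the two results
on comonads that we quote.
In \S\ref{section:resolution} we construct the resolution of the sphere.
In \S\ref{section:comodules} we deduce Theorem~\ref{theorem:intro-main}.
In \S\ref{section:Galois} we apply it to profinite Galois extensions
and to the $K(n)$-local category.

\section{Notation}\label{section:notation}

We work in the setting of \cite[\S2.3]{BD} and \cite[\S3]{Torii}.
Thus $\ssp$ is the category of symmetric spectra \cite{HSS},
$S$ is the sphere spectrum,
and $\ssp(G)$ is the category of discrete symmetric $G$-spectra.
A map in $\ssp(G)$ is a stable equivalence, or a $k$-local equivalence,
if its underlying map is one.
Inverting these two classes gives the quasi-categories
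$\Sp(G)$ and $\Sp(G)_k$, respectively.
They are presentable, stable and symmetric monoidal.
The localization $L_k:\Sp(G)\to\Sp(G)_k$ and the forgetful functors
\[ U:\Sp(G)\to\Sp,\qquad U_k:\Sp(G)_k\to\Sp_k \]
are symmetric monoidal and preserve colimits.
By the definition of the weak equivalences, $U$ and $U_k$ are conservative.
None of this depends on a hypothesis on $G$ or $k$.

For a monoid $B$ in $\ssp(G)$, we write $\Mod_B(\Sp(G)_k)$ for the
quasi-category obtained from left $B$-modules by inverting the
$k$-local equivalences.
It is the quasi-category of modules in the sense of Lurie.
This follows from \cite[Thm.~4.3.3.17]{HA} after a cofibrant replacement
of $B$, which is harmless by \cite[Thm.~4.3]{SS} and \cite[Lem.~5.4.4]{HSS}.
Its forgetful functor to $\Sp(G)_k$ is conservative and preserves
limits and colimits \cite[\S4.2.3]{HA}.
Smash products and bar constructions are always derived.
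In \cite[\S6.4]{Torii} this is ensured by taking $A$ and $UB$ cofibrant.

For a homology theory $h$ and a discrete $G$-spectrum $X$,
we write $h_*(X)$ for $h_*(UX)$.
This is a discrete $G$-module, since $X$ is the filtered union of its
fixed spectra under open normal subgroups, and filtered colimits
of symmetric spectra are homotopy colimits.
Integral homology is denoted by $H_*$.
A thick subcategory is a full stable subcategory closed under retracts.

Let $F:\mathcal{X}\rightleftarrows\mathcal{Y}:R$ be an adjunction
of presentable quasi-categories.
The comonad $FR$ coacts on $F$, or equivalently, $F$ lifts to a functor
$\widetilde{F}:\mathcal{X}\to\Comod_{FR}(\mathcal{Y})$.
A cosimplicial object of $\mathcal{X}$ is $F$-split if its image
under $F$ is split.
The limit of a split cosimplicial object is preserved by every functor.
We use the duals of \cite[Thm.~4.7.3.5 and Prop.~4.7.3.3]{HA}:
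\begin{enumerate}
\item[(C1)]
If $F$ is conservative and preserves limits of $F$-split
cosimplicial objects, then $\widetilde{F}$ is an equivalence.
\item[(C2)]
If a comonad $\Gamma$ on $\mathcal{Y}$ coacts on $F$, and the composite
$FR\to\Gamma FR\to\Gamma$ of the coaction and the counit of $(F,R)$ is an
equivalence, then there is an equivalence of comonads $FR\simeq\Gamma$
compatible with the coactions on $F$.
\end{enumerate}

\section{A finite resolution of the sphere in discrete $G$-spectra}
\label{section:resolution}

In this section we prove Theorem~\ref{theorem:intro-resolution}.
No localization is involved in the construction.

\subsection{Coinduction}

We begin with the effect of $V$ on homology.
For an abelian group $D$, let $\Map_c(G,D)$ be the group of
locally constant functions, with the action $(g\theta)(g')=\theta(g'g)$.
The functor $\Map_c(G,-)$ is right adjoint to the forgetful functor
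from discrete $G$-modules, and the counit is evaluation at the identity.
The same construction, applied to sets of simplices, defines
the right adjoint $V$ of $U:\ssp(G)\to\ssp$.
We have $VZ=\colim_N\prod_{G/N}Z$, where $N$ runs over
the open normal subgroups.
Finite products of symmetric spectra are stably equivalent to wedges, so
\begin{equation}\label{eq:homology}
 h_*(VZ)\cong\Map_c(G,h_*(Z))
\end{equation}
for every homology theory $h$.
Hence $V$, like $U$, preserves stable equivalences and $k$-local
equivalences, and we obtain adjunctions $(U,V)$ and $(U_k,V_k)$
of quasi-categories.
If $f:X\to VZ$ is adjoint to $f':UX\to Z$, then the equivariance of $f_*$ gives
\begin{equation}\label{eq:adjoint}
 f_*(x)(g)=f'_*(gx)\qquad(x\in h_*(X),\ g\in G).
\end{equation}

We shall need the usual projection formula.

\begin{lemma}\label{lemma:projection}
For $Z\in\Sp$ and $X\in\Sp(G)$, the natural map
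$VZ\wedge X\to V(Z\wedge UX)$ adjoint to
$UVZ\wedge UX\to Z\wedge UX$ is an equivalence.
\end{lemma}

\begin{proof}
Let $P=\pi_*(Z\wedge UX)$, which is a discrete $G$-module
through the action on $X$.
Applying \eqref{eq:homology} with $h=(UX)_*$ to the source and with
$h=\pi_*$ to the target, we identify the homotopy groups of both
with $\Map_c(G,P)$.
On the source $G$ acts by $(g\theta)(g')=g\cdot\theta(g'g)$.
By \eqref{eq:adjoint}, the map therefore sends $\theta$ to
$g\mapsto g\cdot\theta(g)$.
This is a bijection, whose inverse sends $\theta$ to
$g\mapsto g^{-1}\cdot\theta(g)$.
\end{proof}

\subsection{Injective resolutions of discrete modules}

For the rest of this section $G$ has finite cohomological dimension.
The strict cohomological dimension exceeds it by at most one
\cite[I, \S3.2]{Serre}, so we can fix $d\ge0$ with
$H^s_c(G;P)=0$ for all $s>d$ and all discrete $G$-modules $P$.
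Injective objects and Ext groups are taken in discrete $G$-modules.

\begin{lemma}\label{lemma:injective}
If $0\to\ZZ\to I^0\to\cdots\to I^d\to J\to0$ is an exact sequence
of discrete $G$-modules and $I^0,\dots,I^d$ are injective,
then $J$ is injective.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a discrete $G$-module which is free of finite rank
over $\ZZ$, with dual $\Lambda^\vee$.
Then $\Hom_G(\Lambda,-)=(\Lambda^\vee\otimes-)^G$.
The functor $\Lambda^\vee\otimes-$ is exact, and it preserves injectives
because its left adjoint $\Lambda\otimes-$ is exact.
Thus $\Ext^s(\Lambda,\ZZ)=H^s_c(G;\Lambda^\vee)=0$ for $s>d$.
A cyclic module $P$ is a quotient of some $\ZZ[G/N]$ with $N$ open,
and both $\ZZ[G/N]$ and the kernel are of the above kind.
Hence
\[ \Ext^1(P,J)\cong\Ext^{d+2}(P,\ZZ)=0. \]

Now we apply Baer's argument.
Given $Q\subset Q'$ and a map $Q\to J$, Zorn's lemma provides
a maximal submodule $Q''\subset Q'$ with an extension of the map.
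For $x\in Q'$ the module $(Q''+\ZZ[G]x)/Q''$ is cyclic,
so the map extends to $Q''+\ZZ[G]x$.
Therefore $Q''=Q'$.
\end{proof}

\subsection{Realization by Moore spectra}

A Moore spectrum is a connective spectrum whose integral homology
is concentrated in degree $0$.
Every abelian group occurs as $H_0$ of a Moore spectrum,
namely the cofiber of a map of wedges of spheres realizing a free resolution.
This description also shows that every homomorphism $H_0(Z')\to H_0(Z)$
for Moore spectra $Z'$ and $Z$ is induced by a map $Z'\to Z$.
We say that $Y\in\Sp(G)$ is a Moore object if $UY$ is a Moore spectrum.

Let $Z$ be a Moore spectrum.
By \eqref{eq:homology}, $VZ$ is a Moore object.
We also have the following realization property.
\begin{enumerate}
\item[$(*)$]
For a Moore object $Y$, every $G$-homomorphism $H_0(Y)\to H_0(VZ)$
is induced by a map $Y\to VZ$ in $\Sp(G)$.
\end{enumerate}
Indeed, we realize the adjoint homomorphism $H_0(Y)\to H_0(Z)$
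by a map $UY\to Z$, and take its adjoint.
It has the required effect by \eqref{eq:adjoint}.

\begin{theorem}\label{theorem:resolution}
There are Moore spectra $Z_0,\dots,Z_{d+1}$ and cofiber sequences
\[ Y_j\longrightarrow VZ_j\longrightarrow Y_{j+1}\qquad(0\le j\le d) \]
in $\Sp(G)$ such that $Y_0=S$ and $Y_{d+1}$ is a retract of $VZ_{d+1}$.
In particular, $S$ lies in the thick subcategory generated
by $VZ_0,\dots,VZ_{d+1}$.
\end{theorem}

\begin{proof}
Put $Y_0=S$ and suppose that we have constructed a Moore object $Y_j$.
We embed the abelian group $H_0(Y_j)$ in a divisible group $D_j$,
and choose a Moore spectrum $Z_j$ with $H_0(Z_j)=D_j$.
The adjoint $H_0(Y_j)\to\Map_c(G,D_j)$ is a monomorphism.
Its target is an injective module, since $\Map_c(G,-)$ has an exact left adjoint.
By $(*)$ it is induced by a map $i_j:Y_j\to VZ_j$.
The cofiber $Y_{j+1}$ of $i_j$ is again a Moore object,
and we have an exact sequence
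\[ 0\longrightarrow H_0(Y_j)\longrightarrow\Map_c(G,D_j)
   \longrightarrow H_0(Y_{j+1})\longrightarrow0. \]
Splicing these sequences, we see from Lemma~\ref{lemma:injective}
that $H_0(Y_{d+1})$ is injective.

We abbreviate $i_{d+1}$ to $i:Y\to VZ$.
Since $H_0(Y)$ is injective, there is a $G$-homomorphism
$r:H_0(VZ)\to H_0(Y)$ with $r\,i_*={\rm id}$.
By $(*)$ applied to the Moore object $VZ$, the idempotent $i_*r$
is induced by a map $f:VZ\to VZ$.
We form the telescope
\[ W=\colim\bigl(VZ\xrightarrow{f}VZ\xrightarrow{f}\cdots\bigr) \]
in $\Sp(G)$.
As $U$ preserves colimits, $W$ is a Moore object, and $H_0(VZ)\to H_0(W)$
is the projection onto the image of $i_*r$.
So the composite $Y\to VZ\to W$ is an isomorphism on homology.
By the Hurewicz theorem it is an equivalence of underlying spectra,
and hence an equivalence in $\Sp(G)$.
Thus $Y$ is a retract of $VZ$.
\end{proof}

\section{Modules in $\Sp(G)_k$ as comodules}\label{section:comodules}

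In this section $G$ has finite virtual cohomological dimension
and $k$ is an arbitrary spectrum.
We first show that the forgetful functor on modules is comonadic,
and then identify its comonad with $\Theta$.

\subsection{Comonadicity of the forgetful functor}

The next lemma is the formal step from a finite resolution
to the hypotheses of (C1).

\begin{lemma}\label{lemma:thick}
Let $F:\mathcal{X}\to\mathcal{Y}$ be an exact functor of presentable
stable quasi-categories.
Suppose that the identity lies in the thick subcategory of
$\Fun(\mathcal{X},\mathcal{X})$ generated by the composites $\Phi F$,
where $\Phi:\mathcal{Y}\to\mathcal{X}$ is exact.
Then $F$ is conservative and preserves limits of $F$-split
cosimplicial objects.
\end{lemma}

\begin{proof}
Let $X^\bullet$ be $F$-split.
The functors $T$ for which
$F(\lim TX^\bullet)\to\lim FTX^\bullet$
is an equivalence form a thick subcategory.
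It contains each $\Phi F$, because $\Phi FX^\bullet$ is split,
and so it contains the identity.
Similarly, if $FX=0$, then the functors vanishing on $X$ form
a thick subcategory containing each $\Phi F$, so $X=0$.
\end{proof}

\begin{proposition}\label{prop:split}
The functor $U_k:\Sp(G)_k\to\Sp_k$ preserves limits of
$U_k$-split cosimplicial objects.
\end{proposition}

\begin{proof}
First we assume that $G$ has finite cohomological dimension.
The functor $Y\mapsto L_kY\wedge(-)$ from $\Sp(G)$ to
$\Fun(\Sp(G)_k,\Sp(G)_k)$ is exact and sends $S$ to the identity.
By Lemma~\ref{lemma:projection} it sends $VZ$ to
$V_k(L_kZ\wedge U_k(-))$, which factors through $U_k$.
So Theorem~\ref{theorem:resolution} shows that
Lemma~\ref{lemma:thick} applies to $U_k$.

In general we choose an open subgroup $N$ of finite cohomological dimension.
The restriction $\ssp(G)\to\ssp(N)$ has the left adjoint $G_+\wedge_N(-)$,
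which on underlying spectra is a wedge of $[G:N]$ copies.
Both functors preserve $k$-local equivalences, so they induce an
adjunction of quasi-categories.
Hence the restriction $\Sp(G)_k\to\Sp(N)_k$ preserves all limits.
Since $U_k$ is the composite $\Sp(G)_k\to\Sp(N)_k\to\Sp_k$,
the proposition follows from the first case.
\end{proof}

Let $B$ be a monoid in $\ssp(G)$.
For a $UB$-module $M$, the adjoint of
$UB\wedge UVM\to UB\wedge M\to M$ makes $VM$ into a $B$-module.
This defines the right adjoint of the forgetful functor on modules.
Both functors preserve $k$-local equivalences, and we get an adjunction
\[ U_k:\Mod_B(\Sp(G)_k)\rightleftarrows\Mod_{UB}(\Sp_k):V_k. \]
We denote its comonad by $\Gamma$.

\begin{corollary}\label{cor:comonadic}
The functor
$\widetilde{U}_k:\Mod_B(\Sp(G)_k)\to\Comod_\Gamma(\Mod_{UB}(\Sp_k))$
is an equivalence.
\end{corollary}

\begin{proof}
Equivalences and limits of modules are detected on underlying objects,
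and a $U_k$-split cosimplicial module has a $U_k$-split
underlying object in $\Sp(G)_k$.
So the hypotheses of (C1) hold by Proposition~\ref{prop:split}.
\end{proof}

\subsection{Comparison of the two comonads}\label{subsection:comparison}

Let $A\to B$ be a map of monoids in $\ssp(G)$, where $A$ has the
trivial action, and let $\psi:A\to UB$ be the underlying map.
We have $\Ex=B\wedge_A(-)$, and the composite $\psi_!=U_k\Ex$
is the functor $UB\wedge_A(-)$.
Its right adjoint is the restriction of scalars $\psi^*$.
By definition, $\Theta$ is the comonad $\psi_!\psi^*$, and $\Coex$
is the lift of $\psi_!$ to
\[ \Comod_{(UB,\Theta)}(\Sp_k)=\Comod_\Theta(\Mod_{UB}(\Sp_k)). \]

For a $UB$-module $M$, the action map $U(B\wedge_AM)=UB\wedge_AM\to M$
has an adjoint $B\wedge_AM\to VM$.
Its underlying map is denoted by
\[ \Psi_M:UB\wedge_AM=B(UB,A,M)\longrightarrow U\Map_c(G,M). \]

\begin{theorem}\label{theorem:main}
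If $\Psi_{UB}$ is a $k$-local equivalence, then we have an equivalence
\[ \Mod_B(\Sp(G)_k)\simeq\Comod_{(UB,\Theta)}(\Sp_k) \]
which carries $\Ex$ to $\Coex$.
\end{theorem}

\begin{proof}
The functor $\widetilde{U}_k\Ex$ lifts $\psi_!$ to $\Gamma$-comodules,
so it defines a coaction of $\Gamma$ on $\psi_!$.
The composite $\Theta\to\Gamma\Theta\to\Gamma$ in (C2),
evaluated at $M$, is obtained by applying $U_k$ to
\[ B\wedge_AM\longrightarrow V_kU_k(B\wedge_AM)\longrightarrow V_kM, \]
where the first map is the unit and the second is induced by the action.
Hence it is $\Psi_M$.

The underlying object of $\Gamma(M)$ is $L_k(UVS\wedge M)$
by Lemma~\ref{lemma:projection}.
So $\Gamma$ preserves colimits, as does $\Theta$.
The modules $M$ for which $\Psi_M$ is an equivalence are therefore closed
under colimits and desuspensions.
They include the generator $L_kUB$ by assumption, and so
they exhaust $\Mod_{UB}(\Sp_k)$.

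By (C2), we have an equivalence $\Theta\simeq\Gamma$ of comonads
compatible with the coactions on $\psi_!$.
It identifies the quasi-categories of comodules and carries
$\Coex$ to $\widetilde{U}_k\Ex$.
Finally, $\widetilde{U}_k$ is an equivalence by Corollary~\ref{cor:comonadic}.
\end{proof}

\section{Profinite Galois extensions}\label{section:Galois}

In this section we check the hypothesis on $\Psi_{UB}$ for Galois
extensions, and specialize to Morava $E$-theory.

Let $A\to B$ be a $k$-local $G$-Galois extension in the sense of
\cite[Def.~6.2.1]{BD}.
We use the following part of the definition.
The commutative $A$-algebra $B$ is a filtered colimit of
commutative $A$-algebras $B_\alpha$.
The group $G$ acts on $B_\alpha$ through a finite quotient $G_\alpha$,
with $G=\lim G_\alpha$, and the map
\[ B_\alpha\wedge_AB_\alpha\longrightarrow\Map(G_\alpha,B_\alpha) \]
whose $g$th component is the action of $g$ on the first factor
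followed by the multiplication is a $k$-local equivalence.

\begin{corollary}\label{cor:Galois}
If $G$ has finite virtual cohomological dimension, then the conclusion of
Theorem~\ref{theorem:main} holds for every spectrum $k$
and every $k$-local $G$-Galois extension $A\to B$.
\end{corollary}

\begin{proof}
The map $\Psi_{UB}$ is the filtered colimit of the above
$k$-local equivalences.
\end{proof}

For the $K(n)$-local category we quote two facts from chromatic homotopy theory.
They play no role in Theorem~\ref{theorem:main}.
\begin{enumerate}
\item
The group $\GG_n$ has finite virtual cohomological dimension,
$F_n$ is a $K(n)$-local $\GG_n$-Galois extension of $L_{K(n)}S$,
and $L_{K(n)}UF_n\simeq E_n$
(see \cite[\S8.1]{BD} and \cite[Thm.~6.3]{Davis}).
\item
The object $L_{K(n)}S$ lies in the thick subcategory of $\Sp_{K(n)}$
generated by the spectra $L_{K(n)}(E_n\wedge Z)$ for $Z\in\Sp$.
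This is a consequence of the Hopkins-Ravenel theorem
(see \cite[Prop.~A.3]{DH} or \cite[Prop.~10.10]{Mathew}).
\end{enumerate}

\begin{theorem}\label{theorem:Kn}
The functor $\Ex:\Sp_{K(n)}\to\Mod_{F_n}(\Sp(\GG_n)_{K(n)})$
is an equivalence.
In particular, the total left derived functor
\[ \mathbb{L}\Ex:\Ho(\ssp_{K(n)})\longrightarrow
   \Ho(\Mod_{F_n}(\ssp(\GG_n)_{K(n)})) \]
is fully faithful as an $\Ho(\ssp)$-enriched functor.
\end{theorem}

\begin{proof}
We take $A=L_{K(n)}S$ and $B=F_n$, so that
$\Mod_A(\Sp_{K(n)})\simeq\Sp_{K(n)}$.
By (1) and Corollary~\ref{cor:Galois}, it is enough to show that
$\Coex$ is an equivalence.
By (2), the identity of $\Sp_{K(n)}$ lies in the thick subcategory
generated by the functors
\[ X\longmapsto L_{K(n)}(Z\wedge E_n\wedge X)
   \simeq L_{K(n)}(Z\wedge\psi^*\psi_!X). \]
These factor through $\psi_!$, so Lemma~\ref{lemma:thick} and (C1)
show that $\Coex$ is an equivalence.
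The last assertion holds because an equivalence of stable
quasi-categories induces equivalences of mapping spectra.
\end{proof}

\end{document}
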